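\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Cay}{\mathcal{C}}
\newcommand{\an}{\mathfrak{a}}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\girth}{girth}
\DeclareMathOperator{\diam}{diam}

\title{The strong Novikov conjecture with coefficients is not closed under group extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
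We study whether injectivity of the Baum--Connes assembly map $e_*$ with coefficients, and rational injectivity of the Mishchenko--Kasparov assembly map $\mu_*$ with coefficients, are inherited by extensions $1\to N\to\Gamma\to Q\to 1$. We prove the following.
\begin{enumerate}
\item For every countable group $Q$ that is not locally finite, there is an extension such that $e_*$ is injective for $N$ with all coefficients, while for $\Gamma$ and a commutative coefficient algebra both maps are zero and have domain $\Z$. For $Q=\Z$ this answers a question of J.~Zhang in the negative.
\item The map $e_*$ is injective, with all coefficients, for graphical $C'(1/100)$ groups with finite components, and more generally for kernels of homomorphisms that are finite-to-one on the components.
\item Rational injectivity of $\mu_*$ does pass from $N$ to $\Gamma$ if $Q$ is locally finite, so the range of quotients in (1) is optimal for $\mu_*$.
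\end{enumerate}
We also remove the K\"unneth hypothesis from Zhang's extension theorem for $\mu_*$, and prove an extension theorem for $e_*$ with coarsely embeddable kernel.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Throughout, groups are countable and discrete, and coefficient algebras are separable. A group $\Gamma$ and a $\Gamma$-$C^*$-algebra $A$ determine the Baum--Connes and the Mishchenko--Kasparov assembly maps
$$e_*\colon K^\Gamma_*(\underline E\Gamma;A)\to K_*(A\rtimes_r\Gamma),\qquad
\mu_*\colon K^\Gamma_*(E\Gamma;A)\to K_*(A\rtimes_r\Gamma).$$
We use the terminology of \cite{Zhang}. Injectivity, surjectivity and bijectivity of $e_*$ are called the \emph{strong Novikov conjecture} (SNC), the \emph{surjective assembly conjecture} (SAC) and the \emph{Baum--Connes conjecture} (BCC) with coefficients in $A$. Rational injectivity of $\mu_*$ is the \emph{rational analytic Novikov conjecture} (RANC) with coefficients in $A$. When no algebra is named, ``with coefficients'' means for all $A$.

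Consider an extension
\begin{equation}\label{ext}
1\to N\to\Gamma\xrightarrow{q}Q\to 1 .
\end{equation}

\begin{question}[{\cite[Question 1.1]{Zhang}}]\label{Q}
If $N$ and $Q$ satisfy one of SNC, SAC, BCC and RANC with coefficients, must $\Gamma$ satisfy it?
\end{question}

For BCC the answer is yes if the hypothesis on $N$ is imposed on $q^{-1}(F)$ for every finite subgroup $F\le Q$, by work of Oyono-Oyono, Chabert and Echterhoff \cite{Oyono,CE,CEO}. Meyer \cite{Meyer} showed that, for a fixed coefficient algebra, $N$ alone is not enough. Zhang \cite[Theorem 1.2]{Zhang} proved that SNC passes from $Q$ to $\Gamma$ when the groups $q^{-1}(F)$ satisfy BCC. He also proved that RANC passes from $Q$ to $\Gamma$ when $N$ satisfies the rational Baum--Connes conjecture and $A$ satisfies the K\"unneth formula \cite[Theorem 1.3]{Zhang}, and that all four conjectures are closed under direct products. Deng \cite{Deng} proved SNC with coefficients for $\Gamma$ when $N$ and $Q$ embed coarsely into Hilbert space. Most recently, Wang, Wang, Zhang and Zhou \cite{WWZZ} showed that the $\tau$-Baum--Connes conjecture with coefficients is closed under all extensions.

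In the other direction, $e_*$ need not be surjective \cite{HLS}, and a recent preprint of OpenAI \cite{OAI} gives a torsion-free group for which $e_*$ is not rationally injective, even for $A=\C$. Neither result presents a failure of injectivity as an extension of groups for which injectivity holds.

\subsection{Main results}

Our first theorem answers Question \ref{Q} negatively for SNC and RANC.

\begin{theorem}\label{thmA}
Let $Q$ be a group that is not locally finite. There are an extension \eqref{ext} with $\Gamma$ torsion-free, and a commutative $\Gamma$-$C^*$-algebra $A$, such that:
\begin{enumerate}
\item $N$ satisfies SNC, and hence RANC, with coefficients;
\item $K_0^\Gamma(E\Gamma;A)\cong\Z$, and the map $e_*=\mu_*$ for $\Gamma$ with coefficients in $A$ is zero.
\end{enumerate}
If $Q$ is finitely presented, then $N$ can be taken to be generated by two elements.
\end{theorem}

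The main difficulty is (1). The kernel must be complicated enough to violate BCC with coefficients, since otherwise \cite[Theorem 1.2]{Zhang} would apply for $Q=\Z$, and yet its reduced assembly map must be injective for every coefficient algebra. Our second theorem supplies such kernels. Its terms are defined in Section \ref{sec:sc}.

\begin{theorem}\label{thmB}
Let $\Theta$ be a countable graph with a $C'(1/100)$ labelling by a finite set, and let $h\colon G(\Theta)\to Q$ be a homomorphism that is finite-to-one on every relator. Then $\ker h$ satisfies SNC with coefficients.
\end{theorem}

Our third theorem gives conditions under which injectivity is inherited.

\begin{theorem}\label{thmC}
Consider an extension \eqref{ext} and a $\Gamma$-$C^*$-algebra $A$, and put $B=C_0(Q,A)\rtimes_r\Gamma$, with $Q$ acting by right translation.
\begin{enumerate}
\item If $Q$ is locally finite and $N$ satisfies RANC with coefficients in $A$, then so does $\Gamma$.
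\item If $N$ satisfies the rational Baum--Connes conjecture with coefficients in $A$, and $Q$ satisfies RANC with coefficients in $B$, then $\Gamma$ satisfies RANC with coefficients in $A$.
\item If $q^{-1}(F)$ has a $\gamma$-element for every finite $F\le Q$, and $Q$ satisfies SNC with coefficients in $B$, then $\Gamma$ satisfies SNC with coefficients in $A$.
\end{enumerate}
\end{theorem}

Part (2) is \cite[Theorem 1.3]{Zhang} without the K\"unneth hypothesis. Part (1) strengthens \cite[Theorem 1.9]{Zhang}, which assumes that $Q$ is finite, that $e_*$ is rationally bijective for $N$, and that $A$ satisfies the K\"unneth formula.

\subsection{Applications}

Theorems \ref{thmA} and \ref{thmC} determine exactly which quotients are admissible for RANC.

\begin{corollary}\label{corA}
A group $Q$ is locally finite if and only if, in every extension \eqref{ext} with quotient $Q$, RANC with coefficients for $N$ implies RANC with coefficients for $\Gamma$.
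\end{corollary}

In Section \ref{sec:app} we also deduce SNC with coefficients for Osajda's groups containing expanders, and for extensions with coarsely embeddable kernel whose quotient satisfies SNC with coefficients.

We do not settle Question \ref{Q} for BCC and SAC, nor for SNC with finite quotient. Our counterexample also uses nontrivial coefficients. See Remark \ref{open}.

\subsection{Strategies of the proofs}

The proof of Theorems \ref{thmA} and \ref{thmB} has three steps.
\begin{enumerate}
\item[\textbf{Step 1.}] We join a sequence of expanders into one infinite tower, and label it so that it runs off to infinity in $Q$. Shifting up the tower kills a class in the $K$-theory of the ghost ideal.
\item[\textbf{Step 2.}] The kernel $N$ meets each copy of the tower in a finite set. This lets us write $N$ as a direct limit of subgroups $N_k$ of hyperbolic groups.
\item[\textbf{Step 3.}] A decomposition of small cancellation Cayley graphs shows that reduced norms over $N_k$ are asymptotically bounded by reduced norms over $N$. Hence an index that vanishes over $N$ already vanishes over some $N_k$.
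\end{enumerate}

The idea of cancelling a class along an infinite labelled tower of expanders appears in \cite{OAI}, in the much harder coefficient-free setting. Ghost projections and mapping cones are used as in \cite{HLS}. Direct limits of hyperbolic groups were treated in \cite{BEL} for the $\ell^1$ assembly map. Lifting operators to covers by localizing their norms is the method of Willett and Yu \cite{WY}, and reduced assembly for lacunary hyperbolic groups is studied through hyperbolic approximations by Finn-Sell \cite{FS} and Alekseev--Finn-Sell \cite{AFS}. Our groups have relators at every scale, and Proposition \ref{anchor} is what replaces lacunarity.

The proof of Theorem \ref{thmC} is independent of the rest. Part (1) is the classical transfer argument (cf.\ \cite{Ros}). Part (2) uses a UHF algebra where \cite{AAS,Zhang} use traces, and part (3) uses the formalism of \cite{MN,EM}.

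\subsection{Organization}

Section \ref{sec:pre} collects the results we quote. Sections \ref{sec:A}, \ref{sec:B} and \ref{sec:C} prove the three main theorems. Section \ref{sec:A} uses Theorem \ref{thmB} in its last subsection, and Section \ref{sec:B} does not depend on Section \ref{sec:A}. Section \ref{sec:app} contains the applications.

\section{Preliminaries}\label{sec:pre}

\subsection{The assembly maps}

For a $G$-$C^*$-algebra $A$, let $K_*^G(X;A)$ be the homology theory on $G$-CW complexes with $K^G_*(G/H;A)=K_*(A\rtimes_rH)$; see \cite{BEL}. The maps $e_*$ and $\mu_*$ are induced by collapsing $\underline EG$ and $EG$ to a point \cite{Kranz}. They coincide if $G$ is torsion-free. We use the following standard facts.

\begin{enumerate}
\item[(A1)] The assembly maps are natural in $A$, and commute with increasing unions of coefficient algebras and of groups \cite{BMP,BEL}. For $H\le G$, the assembly maps for $H$ with coefficients in $A$ are identified with those for $G$ with coefficients in $C_0(G/H)\otimes A$ \cite{CE}.
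\item[(A2)] A transformation of $G$-homology theories that is (rationally) bijective on the orbits occurring in $X$ is (rationally) bijective on $X$.
\item[(A3)] For torsion-free groups, $e_*$ factors through the maximal assembly map, with values in $K_*(A\rtimes_{\max}G)$. The maximal assembly map is natural for arbitrary group homomorphisms, the coefficients being pulled back \cite{BEL}. If $G=\varinjlim G_k$, then every class in $K^G_*(EG;A)$ comes from some $G_k$, because a map from a finite complex to $BG$ factors up to homotopy through some $BG_k$.
\item[(A4)] Subgroups of hyperbolic groups satisfy BCC with coefficients \cite{Laf,CE}. Only injectivity will be needed.
\end{enumerate}

\subsection{Graphical small cancellation}\label{sec:sc}

Let $\Theta$ be a graph whose edges are oriented and labelled by a set $S$. The labelling is \emph{reduced} if paths without backtracking carry reduced words. Put
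$$G(\Theta)=\langle S\mid\text{labels of simple closed paths in }\Theta\rangle .$$
A \emph{piece} is a path in $\Theta$ whose label can also be read from a different initial vertex. The labelling is $C'(\lambda)$ if it is reduced and every piece contained in a simple closed path $\omega$ has length less than $\lambda|\omega|$.

Let $\Cay$ be the Cayley graph of $G(\Theta)$ with respect to $S$. A \emph{relator} is the image of a component of $\Theta$ under a label-preserving map to $\Cay$. For a $C'(1/100)$ labelling the following hold.

\begin{enumerate}
\item[(S1)] $G(\Theta)$ is torsion-free, and it is hyperbolic if $S$ and $\Theta$ are finite \cite{Gru}.
\item[(S2)] Components of $\Theta$ embed isometrically in $\Cay$, and relators are convex \cite[Lemma 2.15]{GS}. A path contained in two distinct relators is a piece, since its two lifts to $\Theta$ start at different vertices.
\item[(S3)] Every closed path in $\Cay$ bounds a \emph{reduced diagram}. This is a van Kampen diagram in which each face $\Pi$ maps to a simple closed path in a relator $Z_\Pi$, and every interior arc is a piece \cite[Lemma 2.4]{GS}.
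\item[(S4)] In a disc diagram with at least two faces, let $e(\Pi)$ and $i(\Pi)$ count the maximal exterior and interior arcs of $\Pi$. Strebel's curvature formula \cite[Lemma 2.14]{GS} gives $\sum_\Pi\bigl(6-2e(\Pi)-i(\Pi)\bigr)\ge 6$.
\end{enumerate}

We also need Osajda's labelling theorem.

\begin{theorem}[{\cite[Theorem 2.7]{Osa}; see also \cite{EG}}]\label{osajda}
Let $0<\lambda\le 1/6$. Let $(Y_j)$ be finite connected graphs of uniformly bounded degree, with girths $g_j$. Suppose that $\diam(Y_j)/g_j$ is bounded and that $1<\lfloor\lambda g_j\rfloor<\lfloor\lambda g_{j+1}\rfloor$ for all $j$. Then $\bigsqcup_jY_j$ has a reduced labelling by a finite set such that, for every $j$, the label of a non-backtracking path of length at least $\lambda g_j$ in $Y_j$ occurs on no other path.
\end{theorem}

\section{The first main theorem}\label{sec:A}

\subsection{A tower of expanders}

Choose primes $4^n<p_n<2\cdot4^n$. Let $X_n$ be the Cayley graph of $SL_2(\mathbb F_{p_n})$ with respect to
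$\left(\begin{smallmatrix}1&2\\0&1\end{smallmatrix}\right)$ and
$\left(\begin{smallmatrix}1&0\\2&1\end{smallmatrix}\right)$.
These connected $4$-regular graphs have a uniform spectral gap by Selberg's theorem \cite{Lub}, and logarithmic girth \cite{Mar}. Thus there are constants $0<c\le1\le C$ such that, for all $n$,
\begin{equation}\label{sizes}
\begin{gathered}
|X_n|>7^n,\qquad 2\le|X_{n+1}|/|X_n|\le C,\\
cn\le\girth X_n\le Cn,\qquad \diam X_n\le Cn .
\end{gathered}
\end{equation}
Fix an integer $M\ge4$ with $cM\ge2C$, and put $\lambda=c/(100C)$. Fix $j_0$ such that $n_0=M^{j_0}$ satisfies $\lambda cn_0\ge2$. We call $X_n$ the \emph{$n$-th level}.

\begin{lemma}\label{tower}
There are injections $\iota\colon X_n\to X_{n+1}$, $n\ge n_0$, with the following property. Let $Y$ be obtained from $\bigsqcup_{n\ge n_0}X_n$ by joining every vertex $x$ to $\iota(x)$. Then each simple closed path in $Y$ that meets $X_n$ has length at least $cn$.
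\end{lemma}

\begin{proof}
Add the edges one at a time, in order of level. Join $x\in X_n$ to a vertex of $X_{n+1}$ that has not been used and whose distance from $x$ in the current graph exceeds $n$. Degrees are at most $6$, so balls of radius $n$ have at most $7^n$ vertices. At least $|X_{n+1}|-|X_n|>7^n$ vertices are unused, so the choice is possible.

Consider a simple closed path whose highest level is $m$. If it lies in $X_m$, its length is at least $cm$. Otherwise, the last of its edges to be added joins $X_{m-1}$ to $X_m$, and its length exceeds $m$.
\end{proof}

\begin{proposition}\label{label}
Suppose that $Q$ is not locally finite. Then $Y$ has a $C'(1/100)$ labelling by a finite set $S$, and there is a homomorphism $h\colon G(Y)\to Q$ that is finite-to-one on every relator.
\end{proposition}

\begin{proof}
Take a geodesic ray in a Cayley graph of an infinite finitely generated subgroup of $Q$. This gives distinct elements $r_n\in Q$, $n\ge n_0$, such that $r_n^{-1}r_{n+1}$ takes finitely many values.

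For $j\ge j_0$, let $Y_j\subset Y$ be spanned by the levels from $M^j$ to $M^{j+2}$. By \eqref{sizes} and Lemma \ref{tower}, its girth $g_j$ satisfies $cM^j\le g_j\le CM^j$, and $\diam Y_j\le(C+2)M^{j+2}$. Hence $g_{j+1}\ge2g_j$ and $\lambda g_j\ge2$, so Theorem \ref{osajda} provides labellings $\ell_j$ of the $Y_j$.

The graphs $Y_j$ with $j$ in a fixed residue class modulo $3$ are disjoint. For an oriented edge $f$ and $i\in\Z/3$, let $\ell^i(f)=\ell_j(f)$ if $f$ lies in some $Y_j$ with $j\equiv i$, and let $\ell^i(f)$ be blank otherwise. If $f$ runs from level $m$ to level $m'$, give it the label
$$\bigl(\ell^0(f),\ \ell^1(f),\ \ell^2(f),\ r_m^{-1}r_{m'}\bigr).$$
There are finitely many labels, and reversing $f$ inverts each entry. Some $\ell^i(f)$ is not blank, so no label is its own inverse, and the labelling is reduced because the $\ell_j$ are.

Let $\sigma$ be a piece contained in a simple closed path $\omega$, and suppose that $\sigma$ starts at level $n$. Let $j\ge j_0$ be maximal with $M^j\le n/2$, or let $j=j_0$ if there is no such index. Then $Y_j$ contains all levels of $Y$ between $n/2$ and $2n$, and $\lambda g_j\le\lambda Cn=cn/100$.

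Suppose that $|\sigma|\ge\lambda g_j$. The initial subpath of $\sigma$ of length $\lceil\lambda g_j\rceil\le n/2$ lies in $Y_j$. A second path with the same label has no blank in position $j$ modulo $3$, so it lies in a single $Y_{j'}$ with $j'\equiv j$. This contradicts Theorem \ref{osajda}. Therefore $|\sigma|<cn/100\le|\omega|/100$.

Let $h$ send a label to its last entry. Along a closed path these entries multiply to $1$, so $h$ is defined on $G(Y)$. On any relator, $h$ maps the $n$-th level to $g r_n$ for a fixed $g\in Q$, so it is finite-to-one.
\end{proof}

\subsection{A class with vanishing index}

\begin{proposition}\label{ghost}
Let $\Gamma$ be a torsion-free group. Suppose that the vertex set of $Y$ is embedded in $\Gamma$ so that $y^{-1}y'$ takes finitely many values on adjacent vertices $y,y'$. Then there is a commutative $\Gamma$-$C^*$-algebra $A$ with $K_0^\Gamma(E\Gamma;A)\cong\Z$ for which $e_*=0$.
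\end{proposition}

\begin{proof}
Let $\Gamma$ act on $\ell^\infty(\Gamma)$ by right translation, and identify $\ell^\infty(\Gamma)\rtimes_r\Gamma$ with the uniform Roe algebra on $\ell^2(\Gamma)$. The Fourier coefficients of an operator $T$ are then the functions $a\mapsto T(a,ag)$, $g\in\Gamma$.

Let $\Delta$ be the direct sum of the Laplacians of the graphs $X_n$, $n\ge n_0$, and of the identity on $\ell^2(\Gamma\setminus Y)$. Define $v$ by
$$v\delta_x=\bigl(|X_{n+1}|/|X_n|\bigr)^{1/2}\,\delta_{\iota(x)}\quad(x\in X_n),\qquad v\delta_x=0\quad(x\notin Y).$$
Both operators are bounded and have finitely many nonzero Fourier coefficients. Let $D\subset\ell^\infty(\Gamma)$ be the unital invariant $C^*$-algebra generated by these coefficients and by $I=c_0(\Gamma)$. It is separable.

Let $\xi_n$ be the normalized characteristic function of $X_n$. By the spectral gap, the projection $P$ onto $\ker\Delta=\overline{\operatorname{span}}\{\xi_n\}$ belongs to $D\rtimes_r\Gamma$. Since $\langle v\xi_n,\xi_{n+1}\rangle=1$, the operator $w=PvP$ satisfies $w\xi_n=\xi_{n+1}$. Thus
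\begin{equation}\label{shift}
w^*w=P,\qquad ww^*=P-P_0,
\end{equation}
where $P_0$ is the projection onto $\C\xi_{n_0}$.

The matrix of $w$ equals $(|X_n||X_{n+1}|)^{-1/2}$ on $X_{n+1}\times X_n$ and vanishes off these sets. So all Fourier coefficients of $w$ lie in $I$, which means that $w$ belongs to
$$J=\ker\bigl(D\rtimes_r\Gamma\to(D/I)\rtimes_r\Gamma\bigr).$$
The ideal $J$ contains $I\rtimes_r\Gamma=\mathcal K(\ell^2\Gamma)$, whose $K_0$-group is generated by $[P_0]$. By \eqref{shift}, the map $K_*(I\rtimes_r\Gamma)\to K_*(J)$ is zero.

Let $A$ be the mapping cone
$$A=\{(d,f)\in D\oplus C_0([0,1),D/I): f(0)=d+I\}.$$
It contains $I$ as the ideal of pairs $(d,0)$, and the quotient $C_0([0,1),D/I)$ is contractible. So $I\to A$ is bijective on $K$-theory, and (A2) and (A1) give
$$K^\Gamma_*(E\Gamma;A)\cong K^\Gamma_*(E\Gamma;I)\cong K_*(\C).$$

The algebra $A\rtimes_r\Gamma$ embeds in the mapping cone of $D\rtimes_r\Gamma\to(D/I)\rtimes_r\Gamma$. Its image contains the suspension of $(D/I)\rtimes_r\Gamma$ and maps onto $D\rtimes_r\Gamma$, so it is the whole cone. Consequently $I\rtimes_r\Gamma\to A\rtimes_r\Gamma$ factors through $J$, by $x\mapsto(x,0)$, and is zero on $K$-theory. By naturality, $e_*=0$ for $A$.
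\end{proof}

\subsection{The proof of the first main theorem}

\begin{proof}[Proof of Theorem \ref{thmA}]
Take the labelling and the homomorphism $h$ from Proposition \ref{label}. Let $\Gamma$ be the free product of $G(Y)$ with a free group on letters $t_1,t_2,\dots$, and extend $h$ to a surjection $q\colon\Gamma\to Q$. Put $N=\ker q$.

The subgroup $\Gamma_m$ generated by $S$ and $t_1,\dots,t_m$ is the group defined by $Y$ over a larger finite alphabet. By Theorem \ref{thmB}, $N\cap\Gamma_m$ satisfies SNC with coefficients, and by (A1) so does $N$. By (S1) and (S2), $\Gamma$ is torsion-free and contains $Y$ as required in Proposition \ref{ghost}. This proves (1) and (2).

If $Q=\langle T\mid\mathcal R\rangle$ is a finite presentation, we replace the free product by the Rips construction \cite{Rips}. Add to $S$ the letters of $T$ and two letters $z_1,z_2$. For $s\in S$, let $\hat s$ be a reduced word in $T$ representing $h(s)$. Let $\Theta$ be the disjoint union of $Y$ and finitely many circles labelled
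$$r\,u\quad(r\in\mathcal R),\qquad s\,\hat s^{-1}u\quad(s\in S),\qquad t^{\pm1}z_it^{\mp1}u\quad(t\in T,\ i=1,2).$$
Here each circle has its own long word $u$ in $z_1,z_2$, chosen as in \cite{Rips} so that the circles satisfy $C'(1/100)$.

A word readable both on a circle and in $Y$ has length at most $1$, and simple closed paths in $Y$ have length at least $cn_0\ge200$. So $\Theta$ is $C'(1/100)$. In $\Gamma=G(\Theta)$, the subgroup $N=\langle z_1,z_2\rangle$ is normal with quotient $Q$, and the quotient map extends $h$. It is finite-to-one on relators, so Theorem \ref{thmB} and Proposition \ref{ghost} apply as before.
\end{proof}

\section{The second main theorem}\label{sec:B}

\subsection{Geodesics and relators}

In this subsection $\Theta$ is any $C'(1/100)$ labelled graph, and $\Cay$ is the Cayley graph of $G(\Theta)$. We write $|\Pi|$ for the perimeter of a face.

\begin{lemma}\label{triangle}
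Let $\Pi$ be a face of a reduced diagram $\mathcal D$ for a geodesic triangle in $\Cay$.
\begin{enumerate}
\item At least $0.93\,|\Pi|$ edges of $\Pi$ lie on the sides of the triangle.
\item The edges of $\Pi$ on a given side $\gamma$ form a path $\Pi\cap\gamma$, possibly empty, of length at most $|\Pi|/2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Two vertices of $\Pi$ are at distance at most $|\Pi|/2$ in $\Cay$. So a side contains at most $|\Pi|/2$ edges of $\Pi$.

Let $\mathcal D'$ be the maximal disc subdiagram containing $\Pi$. Its boundary arises from $\partial\mathcal D$ by deleting closed subpaths. Each of these has a corner of the triangle in its interior, since geodesics have no closed subpaths. So $\partial\mathcal D'$ is again a union of at most three geodesics. If $\mathcal D'=\Pi$, then (1) is clear. Otherwise we apply (S4) to $\mathcal D'$.

A face with $e\ge2$ has $i\ge e$, so it contributes at most $0$. A face with $e=0$ has $i>100$. A face with $e=1$ whose exterior arc lies in one side has $i>50$. There remain at most three faces, whose exterior arc has a corner in its interior, and each contributes at most $3$. The total is at least $6$, so every face contributes at least $-3$. Thus $2e(\Pi)+i(\Pi)\le9$. This forces $e(\Pi)\ge1$ and $i(\Pi)\le7$, and (1) follows because interior arcs are pieces.

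For (2), suppose that an edge $f$ of $\gamma$ lies between two edges of $\Pi$ on $\gamma$, but not on $\Pi$. An arc through $\Pi$ joining those two edges cuts off a part of $\mathcal D$ whose exterior edges belong to $\gamma$ only. As $\gamma$ does not traverse $f$ twice, $f$ lies on a face $\Pi'\ne\Pi$ in that part. By (1), $\gamma$ contains more than half of the edges of $\Pi'$, a contradiction.
\end{proof}

An edge of a side that lies on no face is traversed twice by $\partial\mathcal D$, so it also belongs to another side.

\begin{lemma}\label{enter}
Let $\gamma$ be a geodesic from a vertex $a$ to a vertex $y$ of a relator $Z$. At most $2\,d(a,Z)$ edges of $\gamma$ lie outside $Z$.
\end{lemma}

\begin{proof}
Let $z\in Z$ be nearest to $a$. Take a reduced diagram for the triangle with sides $\gamma$, $[a,z]$ and $[z,y]$; the last lies in $Z$. An edge of $\gamma$ outside $Z$ either lies on no face and belongs to $[a,z]$, or lies on a face $\Pi$ with $Z_\Pi\ne Z$. For such a face, $\Pi\cap[z,y]$ is a piece. By Lemma \ref{triangle},
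$$|\Pi\cap[a,z]|\ge(0.93-0.5-0.01)\,|\Pi|\ge\tfrac12\,|\Pi\cap\gamma| .$$
Now sum over these edges and faces.
\end{proof}

For $\theta>0$, a \emph{$\theta$-arc} of a relator $Z$ is a subpath $\sigma$ of a simple closed path $\omega\subset Z$ with $|\sigma|\ge\theta|\omega|$. We call $Z$ \emph{heavy} on a geodesic $\gamma$ if $\gamma$ contains a $\frac15$-arc of $Z$.

\begin{lemma}\label{heavy}
A vertex of a geodesic $\gamma$ lies in at most two relators that are heavy on $\gamma$.
\end{lemma}

\begin{proof}
By convexity, relators meet $\gamma$ in subpaths. Of three subpaths with a common vertex, one is covered by the other two. A $\frac15$-arc would then be the union of two pieces, which is impossible.
\end{proof}

\begin{proposition}\label{anchor}
Let $R\ge1$ be an integer. To each vertex $b$ of $\Cay$ one can assign an \emph{anchor} $\an(b)$, which is a vertex or a relator, such that:
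\begin{enumerate}
\item $d(b,\an(b))\le30R$, and $\an(b)$ is a vertex of, or shares an edge with, a geodesic from $b$ to $1$;
\item $\an$ takes at most $160R$ values on any ball of radius $R$.
\end{enumerate}
\end{proposition}

\begin{proof}
For every $b$, fix a geodesic $\gamma_b$ from $b$ to $1$. If $|\gamma_b|\le30R$, put $\an(b)=1$. Otherwise let $f_b$ be the $(30R+1)$-st edge of $\gamma_b$. If $f_b$ lies in a subpath of $\gamma_b$ that is a $\frac13$-arc of some relator, let $\an(b)$ be such a relator. If not, let $\an(b)$ be the initial vertex of $f_b$. Then (1) holds.

Fix a vertex $a$, and let $d(a,b)\le R$ and $|\gamma_b|>30R$. Take a reduced diagram for the triangle with sides $\gamma_a$, $\gamma_b$ and $[a,b]$. Let $\gamma'$ be $\gamma_b$ without its first $10R$ edges. We claim:
\begin{enumerate}
\item[(i)] an edge of $\gamma'$ that lies on no face is an edge of $\gamma_a$;
\item[(ii)] if a face $\Pi$ has an edge on $\gamma'$, then $\Pi\cap\gamma_a$ and $\Pi\cap\gamma_b$ are $\frac13$-arcs of $Z_\Pi$.
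\end{enumerate}
Claim (i) holds because $\gamma'$ is at distance at least $9R$ from $[a,b]$. For the same reason, if the face in (ii) meets $[a,b]$, then $|\Pi|\ge18R$. In any case $|\Pi\cap[a,b]|\le|\Pi|/18$. By Lemma \ref{triangle}, both paths in (ii) have length at least $(0.93-\frac12-\frac1{18})|\Pi|>|\Pi|/3$.

Suppose first that $\an(b)$ is a vertex. By (ii), $f_b$ lies on no face. By (i), $\an(b)$ is one of the first $31R+1$ vertices of $\gamma_a$.

Suppose next that $\an(b)$ is a relator $Z$. We show that $Z$ is heavy on $\gamma_a$. Let $\sigma\subset\gamma_b$ be a subpath of a simple closed path $\omega\subset Z$, with $f_b\subset\sigma$ and $|\sigma|\ge|\omega|/3$. Put $\sigma'=\sigma\cap\gamma'$. If $\sigma'\ne\sigma$, then $|\sigma'|\ge20R$ and $|\sigma|-|\sigma'|\le10R$. So in all cases $|\sigma'|\ge\frac23|\sigma|\ge\frac29|\omega|$.

If some face $\Pi$ with $Z_\Pi=Z$ has an edge on $\sigma'$, then $Z$ is heavy on $\gamma_a$ by (ii). Otherwise, for every face $\Pi$ with an edge on $\sigma'$, the path $\Pi\cap\sigma'$ is a piece. By (ii) it is not all of $\Pi\cap\gamma_b$, so it contains the first or the last edge of $\sigma'$. Removing these pieces, of which there are at most two, leaves a subpath of $\sigma'$ of length at least $(\frac29-\frac2{100})|\omega|>|\omega|/5$. By (i) it lies in $\gamma_a$, so again $Z$ is heavy on $\gamma_a$.

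Since $d(a,Z)\le31R$, Lemma \ref{enter} shows that $Z$ contains one of the first $62R+1$ vertices of $\gamma_a$. By Lemma \ref{heavy}, there are at most $2(62R+1)$ possibilities for $Z$. Altogether, $\an$ takes at most $1+(31R+1)+2(62R+1)\le160R$ values on the ball of radius $R$ about $a$.
\end{proof}

\subsection{Hyperbolic approximations of the kernel}

Now let $\Theta$ and $h$ be as in Theorem \ref{thmB}, and put $N=\ker h$. Let $\Sigma=N\backslash\Cay$, with base vertex $*$. Let $\Sigma_k$ be the finite connected subgraph spanned by the ball of radius $k$ about $*$.

Let $\widehat\Theta$ contain one copy of a component of $\Theta$ for each label-preserving map from that component to $\Sigma$. Thus $\widehat\Theta$ maps to both $\Theta$ and $\Sigma$, and a vertex is determined by its two images. Enumerate the components of $\widehat\Theta$, and let $\Theta_k$ be the part of the first $k$ components that lies over $\Sigma_k$. Since $h$ is finite-to-one on relators, $\Theta_k$ is finite.

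Label $\Theta_k$ by the edges of $\Sigma_k$. Pieces of positive length and simple closed paths in $\Theta_k$ project to pieces and simple closed paths in $\Theta$. So this labelling is $C'(1/100)$, and $G(\Theta_k)$ is torsion-free and hyperbolic by (S1).

Let $L_k$ be the $2$-complex obtained from $\Sigma_k$ by attaching a disc along the image of each simple closed path in $\Theta_k$. Put $N_k=\pi_1(L_k,*)$. The union of the $L_k$ is the cover of the presentation complex of $G(\Theta)$ that corresponds to $N$. Hence
$$N=\varinjlim N_k .$$
Write $\pi_k\colon N_k\to N$ for the canonical maps.

Let $\Cay_k$ be the $1$-skeleton of the universal cover of $L_k$, and identify $N_k$ with its set of vertices over $*$. The presentation complex of $G(\Theta_k)$ arises from $L_k$ by identifying all vertices. Therefore $N_k$ is a free factor of $G(\Theta_k)$. Moreover, the Cayley graph of $G(\Theta_k)$ is a tree-like union of copies of $\Cay_k$ meeting at cut vertices, and each relator lies in one copy. In particular, $\Cay_k$ is convex in this Cayley graph and contains every relator with which it shares an edge.

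The natural map $\kappa\colon\Cay_k\to\Cay$ extends $\pi_k$. By (S2), it maps each relator $Z\subset\Cay_k$ isomorphically onto a component of the part of a relator $\widehat Z\subset\Cay$ that lies over $\Sigma_k$.

\begin{lemma}\label{inject}
Let $m\ge1$. For all sufficiently large $k$, and for every vertex or relator $Z$ in $\Cay_k$, the map $\pi_k$ is injective on $\{a\in N_k: d(a,Z)\le m\}$.
\end{lemma}

\begin{proof}
There are finitely many words of length at most $4m$ that are trivial in $G(\Theta)$. Take $k$ so large that each of them, read as a loop in $\Sigma$ at $*$, lies in $\Sigma_k$ and is trivial in $N_k$.

Let $a,b$ belong to the given set, with $\pi_k(a)=\pi_k(b)$. Choose paths $u$ from $a$ to $y\in Z$ and $u'$ from $y'\in Z$ to $b$, both in $\Cay_k$ and of length at most $m$. Then $d(\kappa y,\kappa y')\le2m$. By (S2), these two vertices are joined by a path $\tau\subset\widehat Z$ of length at most $2m$. If $Z$ is a vertex, take $\tau$ trivial.

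The closed path $\kappa(u)\,\tau\,\kappa(u')$ is based at a point of $N$ and has length at most $4m$, so it lies over $\Sigma_k$. Hence $\tau\subset\kappa(Z)$, and $\tau$ lifts to a path $\tilde\tau\subset Z$ from $y$ to $y'$. The path $u\tilde\tau u'$ runs from $a$ to $b$ and projects to a loop that is trivial in $N_k$. Thus $a=b$.
\end{proof}

Let $A$ be an $N$-$C^*$-algebra with action $\alpha$, and let $N_k$ act on $A$ through $\pi_k$. For a finitely supported $x\in C_c(N_j,A)$, denote its images in $C_c(N_k,A)$ and $C_c(N,A)$ by $x_k$ and $x_\infty$.

\begin{proposition}\label{norm}
$\displaystyle\limsup_{k\to\infty}\|x_k\|_{A\rtimes_rN_k}\le\|x_\infty\|_{A\rtimes_rN}$.
\end{proposition}

\begin{proof}
Represent $A$ faithfully on a Hilbert space $H$. In the regular representation on $\ell^2(N_k,H)$, the element $x_k$ has the matrix
$$\bigl(\alpha_{\pi_k(a)}(x_k(a^{-1}b))\bigr)_{a,b\in N_k},$$
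and similarly for $x_\infty$. Choose $R\ge1$ such that the support of $x$ is represented by loops of length at most $R$ in $\Sigma_j$. The entries of $x_k$ then vanish when $d(a,b)>R$.

Apply Proposition \ref{anchor} to $G(\Theta_k)$, and partition $N_k$ into the fibres $W$ of $\an$. By part (1) of that proposition and the convexity of $\Cay_k$, the anchors of points of $N_k$ lie in $\Cay_k$. Put
$$W'=\{b\in N_k:d(b,W)\le R\}.$$
Each $W'$ lies within $31R$ of an anchor, and each point lies in at most $160R$ of the sets $W'$. By Lemma \ref{inject}, for large $k$ the map $\pi_k$ is injective on every $W'$.

Let $a\in W$ and $b\in W'$. If $g$ lies in the support of $x_k$ and $\pi_k(ag)=\pi_k(b)$, then $ag\in W'$, so $ag=b$. It follows that the $(a,b)$ entry of $x_k$ equals the $(\pi_ka,\pi_kb)$ entry of $x_\infty$. So $1_Wx_k1_{W'}$ is a submatrix of $x_\infty$, and for $\zeta\in\ell^2(N_k,H)$ we get
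$$\|x_k\zeta\|^2=\sum_W\|1_Wx_k1_{W'}\zeta\|^2\le\|x_\infty\|^2\sum_W\|1_{W'}\zeta\|^2\le160R\,\|x_\infty\|^2\|\zeta\|^2 .$$
Apply this estimate to $(x^*x)^n$, with $2nR$ in place of $R$. It gives
$$\limsup_k\|x_k\|\le(320nR)^{1/4n}\,\|x_\infty\|.$$
Let $n\to\infty$.
\end{proof}

\subsection{The proof of the second main theorem}

\begin{proof}[Proof of Theorem \ref{thmB}]
The groups $N$ and $N_k$ are torsion-free. Let $\xi\in K^N_*(EN;A)$ satisfy $e_*(\xi)=0$. By (A3), $\xi$ is the image of a class $\xi_j\in K_*^{N_j}(EN_j;A)$. Let $\xi_k$ be the image of $\xi_j$ for $k\ge j$, and let $\eta\in K_*(A\rtimes_{\max}N_j)$ be the maximal index of $\xi_j$. The natural homomorphisms
$$\varphi_k\colon A\rtimes_{\max}N_j\to A\rtimes_rN_k,\qquad\varphi_\infty\colon A\rtimes_{\max}N_j\to A\rtimes_rN$$
satisfy $(\varphi_k)_*\eta=e_*(\xi_k)$ and $(\varphi_\infty)_*\eta=e_*(\xi)=0$.

We have $C_c(N,A)=\varinjlim C_c(N_k,A)$. By Proposition \ref{norm}, the assignment $x_\infty\mapsto(x_k)_k$ extends to a $*$-homomorphism
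$$\Lambda\colon A\rtimes_rN\longrightarrow\prod_{k\ge j}(A\rtimes_rN_k)\Big/\bigoplus_{k\ge j}(A\rtimes_rN_k).$$
The map $\varphi=(\varphi_k)_k$ into the product lifts $\Lambda\circ\varphi_\infty$. Hence $\varphi_*\eta$ comes from the $K$-theory of the direct sum, and $e_*(\xi_k)=(\varphi_k)_*\eta=0$ for large $k$. Since $N_k$ is a subgroup of a hyperbolic group, (A4) gives $\xi_k=0$. Therefore $\xi=0$.
\end{proof}

\section{The third main theorem}\label{sec:C}

For a $Q$-$C^*$-algebra $D$, Green's imprimitivity theorem for the graph embedding $\Gamma\subset\Gamma\times Q$ gives a Morita equivalence
\begin{equation}\label{green}
(D\otimes A)\rtimes_r\Gamma\ \sim\ (D\otimes B)\rtimes_rQ,
\end{equation}
natural in $D$. Taking $D=C_0(Q/F)$ identifies $K_*^\Gamma(X;A)$ with $K_*^Q(X;B)$ for $Q$-CW complexes $X$.

\begin{lemma}\label{free}
For every $\Gamma$-$C^*$-algebra $A$ and every proper $\Gamma$-CW complex $X$, the map $K_*^\Gamma(E\Gamma\times X;A)\to K_*^\Gamma(X;A)$ is rationally injective.
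\end{lemma}

\begin{proof}
For a finite subgroup $F\le\Gamma$, let $U_F=\bigotimes_{\mathbb N}\mathcal B(\ell^2F)$, with $F$ acting by conjugation by the regular representation. Let $U=\bigotimes_F\bigotimes_{\Gamma/F}U_F$, with the tensor-induced $\Gamma$-action. This is a UHF algebra (or $\C$), so $A\to A\otimes U$ is rationally bijective on $K$-theory. By (A2) it is rationally bijective on $K^\Gamma_*(E\Gamma\times X;-)$. It therefore suffices to show that the map in the lemma is bijective with coefficients in $A\otimes U$.

By (A2), we may assume that $X=\Gamma/F$ with $F$ finite. The map is then $\mu_*$ for $F$. As an $F$-algebra, $U$ has $U_F$ as a tensor factor. Since $C(F)\subset\mathcal B(\ell^2F)$, the algebra $A\otimes U$ is the closure of an increasing union of $F$-algebras of the form $A'\otimes C(F)$. For these $\mu_*$ is bijective by (A1), and hence it is bijective for $A\otimes U$.
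\end{proof}

\begin{proof}[Proof of Theorem \ref{thmC}]
(1) By (A1), we may assume that $Q$ is finite. Consider the inclusions
$$A\to C(Q)\otimes A\to\mathcal B(\ell^2Q)\otimes A .$$
Their composite is rationally bijective on $K$-theory, so by (A2) the first is rationally injective on $K_*^\Gamma(E\Gamma;-)$. By (A1), $\mu_*$ for $\Gamma$ with coefficients in $C(Q)\otimes A$ is $\mu_*$ for $N$ with coefficients in $A$, which is rationally injective. The claim follows by naturality.

(2) Factor $\mu_*$ as
$$K_*^\Gamma(E\Gamma;A)\to K_*^\Gamma(\underline E\Gamma\times EQ;A)\to K_*^\Gamma(EQ;A)\to K_*(A\rtimes_r\Gamma).$$
The first map is rationally injective by Lemma \ref{free}. All orbits of $EQ$ have the form $\Gamma/N$, and over such an orbit the second map is $e_*$ for $N$. So it is rationally bijective by (A2). The third map is $\mu_*$ for $Q$ with coefficients in $B$.

(3) We use the following results of Meyer and Nest \cite{MN}. Every group $G$ has a Dirac morphism $\mathsf P_G\to\C$ in $KK^G$. Its source lies in the localizing subcategory $\langle\mathcal{CI}\rangle$ generated by algebras induced from finite subgroups. Its cone is weakly contractible, that is, $KK^F$-contractible for all finite $F\le G$. Tensoring the Dirac morphism with the coefficient algebra and taking the $K$-theory of reduced crossed products gives $e_*$. Restriction to subgroups preserves both classes of algebras. Finally, if $G$ has a $\gamma$-element, then every $KK^G$-morphism from a weakly contractible algebra to an object of $\langle\mathcal{CI}\rangle$ is zero \cite[Theorems 8.2 and 8.3]{MN}.

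Let $\mathsf N$ be the cone of $\mathsf P_\Gamma\to\C$, and regard $Q$-algebras as $\Gamma$-algebras. The $Q$-algebras $D$ with $KK_*^\Gamma(\mathsf N\otimes D,\mathsf P_\Gamma)=0$ form a localizing subcategory. It contains $\Ind_F^QD_0$ for finite $F\le Q$. Indeed, with $H=q^{-1}(F)$, the adjunction between induction and restriction gives
$$KK_*^\Gamma(\mathsf N\otimes\Ind_F^QD_0,\mathsf P_\Gamma)\cong KK_*^H(\mathsf N\otimes D_0,\mathsf P_\Gamma)=0 .$$
So this subcategory contains $\mathsf P_Q$.

The morphism $\mathsf P_Q\to\C$ is invertible over all finite subgroups of $\Gamma$, so $\mathsf P_\Gamma\otimes\mathsf P_Q\to\mathsf P_\Gamma$ is invertible. Thus the connecting morphism of the triangle
$$\mathsf P_\Gamma\otimes\mathsf P_Q\to\mathsf P_Q\to\mathsf N\otimes\mathsf P_Q$$
vanishes, and its first arrow has a left inverse. Now $e_*$ for $\Gamma$ is the composite
$$K_*\bigl((\mathsf P_\Gamma\otimes\mathsf P_Q\otimes A)\rtimes_r\Gamma\bigr)\to K_*\bigl((\mathsf P_Q\otimes A)\rtimes_r\Gamma\bigr)\to K_*(A\rtimes_r\Gamma).$$
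The first map is split injective. By \eqref{green}, the second is $e_*$ for $Q$ with coefficients in $B$.
\end{proof}

\section{Applications and examples}\label{sec:app}

\subsection{Sharpness of the extension theorems}

\begin{proof}[Proof of Corollary \ref{corA}]
One implication is Theorem \ref{thmC}(1), and the other is Theorem \ref{thmA}.
\end{proof}

\begin{example}
For $Q=\Z$, Theorem \ref{thmA} gives a torsion-free group $N$ on two generators that satisfies SNC with coefficients, and an automorphism of $N$ for which $N\rtimes\Z$ fails both SNC and RANC with coefficients in $A$. The quotient $\Z$ satisfies BCC with coefficients, and $A$ is commutative, so it satisfies the K\"unneth formula. Hence the bijectivity assumptions in \cite[Theorems 1.2 and 1.3]{Zhang} cannot be weakened to injectivity, even if injectivity is assumed for all coefficients. By Theorem \ref{thmC}(3), this group $N$ has no $\gamma$-element.
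\end{example}

\subsection{Further groups satisfying the strong Novikov conjecture}

\begin{corollary}\label{monster}
Let $\Theta$ be a countable graph with finite components and a $C'(1/100)$ labelling by a finite set. Then $G(\Theta)$ satisfies SNC with coefficients.
\end{corollary}

\begin{proof}
Apply Theorem \ref{thmB} with $Q$ trivial.
\end{proof}

This covers the groups containing expanders constructed in \cite{Osa}, when the small cancellation constant is at most $1/100$. They do not embed coarsely into Hilbert space and fail BCC with coefficients. Theorem \ref{thmA} shows that the finiteness of the components cannot be dropped.

\begin{corollary}
In an extension \eqref{ext}, suppose that $N$ embeds coarsely into Hilbert space and that $Q$ satisfies SNC with coefficients. Then $\Gamma$ satisfies SNC with coefficients.
\end{corollary}

\begin{proof}
Each $q^{-1}(F)$ is coarsely equivalent to $N$, so it has a $\gamma$-element by Tu's theorem \cite{Tu}. Apply Theorem \ref{thmC}(3).
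\end{proof}

This extends Deng's theorem \cite{Deng}, in which $Q$ is also coarsely embeddable. For instance, $Q$ may now be any group from Corollary \ref{monster}.

\begin{remark}\label{open}
For all coefficients, SAC and BCC are equivalent. Indeed, the domain of $e_*$ vanishes for coefficients $\mathsf N\otimes A$, so surjectivity for these gives $K_*((\mathsf N\otimes A)\rtimes_r\Gamma)=0$, which is BCC for $A$. By \cite{CEO}, what remains of Question \ref{Q} is therefore whether BCC with coefficients passes to overgroups of finite index. We do not know the answer to this, nor to the same question for SNC with coefficients. We also do not know whether one can take $A=\C$ in Theorem \ref{thmA}.
\end{remark}

\end{document}
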